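\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[all]{xy}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\fA}{\mathfrak{A}_{\Bbbk}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\amod}{\text{-}\mathrm{amod}}
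\newcommand{\afmod}{\text{-}\mathrm{afmod}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\wproj}{\text{-}\mathrm{wproj}}
\newcommand{\pproj}{\text{-}\mathrm{(w)proj}}

\begin{document}

\title[The Morita theorem for finitary $2$-categories]
{The Morita theorem for finitary $2$-categories:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Morita theorem of Mazorchuk and Miemietz for finitary $2$-categories
fails in one direction, and give a short proof of its valid implications. The same proof
gives the equivalence of all three conditions of that theorem once retracts are taken up
to direct summands.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Morita's theorem \cite{Mo} explains every equivalence of module categories by a
progenerator. For enriched categories, the same role is played by Cauchy completion
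(see \cite{BD,KS}). Mazorchuk and Miemietz formulated an analogue for finitary
$2$-categories. Their main result, \cite[Theorem~16]{MM}, asserts the equivalence of three
conditions on finitary $2$-categories $\cA$ and $\cC$: that $\cC$ has a $2$-progenerator
biequivalent to $\cA^{\op}$; that $\cA$ and $\cC$ have biequivalent $2$-categories of
projective $2$-representations; and that they have biequivalent $2$-categories of finitary
$2$-representations. Their argument uses a classification of idempotent $1$-morphisms,
Flor's theorem on non-negative idempotent matrices, cancellative envelopes and essential
$2$-subcategories. (Throughout, we refer to the arXiv text of \cite{MM} and its numbering.)

The aim of this article is a simpler proof. However, \emph{the theorem cannot be proved
as stated, because its third condition does not imply the first}. A counterexample is given
by the $2$-categories of projective functors for $D$ and $D\oplus\Bbbk$, where $D$ is the
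algebra of dual numbers. The cause is the notion of a retract, for which \cite{MM} requires
a composite $\Phi\Psi$ to be isomorphic to the identity. If one asks only that the identity
be a \emph{direct summand} of $\Phi\Psi$, then all three conditions become equivalent
(Theorem~\ref{thmweak}). With the original retracts, the first two conditions are equivalent
and imply the third, and we determine what must be added to the third to obtain the converse
(Theorem~\ref{thmretract}).

One argument proves both theorems. It uses no result of \cite{MM} and none of the tools
listed above. There are two steps. First, a morphism of $2$-representations which is an
equivalence at some objects is also an equivalence at their retracts, even in the weaker
sense. With the Yoneda lemma, this produces the required biequivalences. Second,
projectivity is a lifting property, and surjectivity up to direct summands amounts to the
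vanishing of a cokernel, which every biequivalence preserves.

The weaker notion of retract is not ours. It is the $2$-condensation of Gaiotto and
Johnson-Freyd \cite{GJF}, a variant of the splitting of separable monads studied by Douglas
and Reutter \cite{DR}. Its relation to Cauchy completion is sketched in
\cite[Section~4]{GJF} and proved for bicategories by Kammermeier \cite{Ka}.
Propositions~\ref{propres} and~\ref{propcolim} below are finitary forms of these results,
but our proofs construct no completion and use no monads or bimodules over them.
Restriction and coinduction already appear, in a special case, in
\cite[Proposition~18]{MM}. The counterexample was suggested by Morita equivalence of fusion
categories (see \cite{Mu} and \cite[Section~7.12]{EGNO}), which relates, for instance,
group-graded vector spaces to group representations. As far as we know, the failure of
\cite[Theorem~16]{MM} has not been recorded before.

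Section~\ref{s2} fixes notation and lists the standard facts we use. The two steps of the
argument occupy Sections~\ref{s3} and~\ref{s4}. In Section~\ref{s5} we deduce the main
results and compare them with \cite{MM}. Section~\ref{s6} contains the counterexample.

\section{Finitary $2$-categories and their $2$-representations}\label{s2}

\subsection{Linear and finitary $2$-categories}\label{s2.1}

We work over an algebraically closed field $\Bbbk$. All $2$-categories are strict and
locally small, and $\cB^{\op}$ denotes $\cB$ with its $1$-morphisms reversed. We write
$X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$.

The $2$-category $\fA$ consists of small additive $\Bbbk$-linear categories with split
idempotents, $\Bbbk$-linear functors and natural transformations. An object of $\fA$ with
finite dimensional morphism spaces is a Krull--Schmidt category. It is called
\emph{finitary} if it also has only finitely many indecomposable objects up to isomorphism.

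A $2$-category is \emph{linear} if its morphism categories lie in $\fA$ and horizontal
composition is $\Bbbk$-bilinear. It is \emph{finitary} if, in addition, its morphism
categories are finitary, its identity $1$-morphisms are indecomposable, and its objects form
finitely many equivalence classes. Homomorphisms (that is, pseudofunctors) between linear
$2$-categories, including biequivalences, are always $\Bbbk$-linear on $2$-morphisms. This
is the usual convention (see \cite{MMMT}). It is implicit in \cite{MM}, where the Yoneda
lemma depends on it.

\subsection{$2$-representations}\label{s2.2}

Let $\cB$ be a small linear $2$-category. Homomorphisms $\cB\to\fA$, strong transformations
and modifications form the $2$-category $\cB\amod$ of \emph{$2$-representations}, with
morphism categories $\Hom_{\cB}(\bM,\bN)$. It is linear, since direct sums and images of
idempotent modifications can be taken componentwise. The $2$-representations with finitary
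values form the full $2$-subcategory $\cB\afmod$. The \emph{principal} $2$-representations
are $\mathbb{P}_{\ti}=\cB(\ti,{}_-)$, for $\ti\in\cB$. They form a full $2$-subcategory
$\cP_{\cB}$ of $\cB\amod$.

\subsection{Standard facts}\label{s2.3}

We use the following facts about bicategories, for which \cite[Chapters~6--8]{JY} is a
general reference.
\begin{enumerate}[(S1)]
\item A strong transformation is an equivalence if all its components are equivalences.
\item (Yoneda lemma.) Evaluation at $\one_{\ti}$ is an equivalence
$\Hom_{\cB}(\mathbb{P}_{\ti},\bM)\to\bM(\ti)$, pseudonatural in $\ti$ and $\bM$. Thus the
$2$-functor $\mathbf{Y}_{\cB}$ on $\cB\amod$ given by
$\mathbf{Y}_{\cB}(\bM)(\ti)=\Hom_{\cB}(\mathbb{P}_{\ti},\bM)$ is equivalent to the identity,
and $\ti\mapsto\mathbb{P}_{\ti}$ is a biequivalence $\cB\to\cP_{\cB}^{\op}$.
\item Precomposition with a biequivalence $\mathbf{H}:\cB\to\cB'$ is a biequivalence
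$\cB'\afmod\to\cB\afmod$, whose inverse is precomposition with an inverse of $\mathbf{H}$.
Moreover, $\mathbb{P}_{\mathbf{H}(\ti)}\circ\mathbf{H}\simeq\mathbb{P}_{\ti}$.
\end{enumerate}
By (S3), we may assume that every finitary $2$-category has finitely many objects.

\section{Retracts and restriction}\label{s3}

\subsection{Retracts and weak retracts}\label{s3.1}

Let $\cD$ be a full $2$-subcategory of a linear $2$-category $\cB$. We call $\ti\in\cB$ a
\emph{weak $\cD$-retract} if there are finitely many objects $\tj_s\in\cD$ and
$1$-morphisms $\rG_s:\ti\to\tj_s$ and $\rF_s:\tj_s\to\ti$ such that
\begin{equation}\label{eqretract}
\one_{\ti}\ \Big|\ \bigoplus_s\rF_s\rG_s .
\end{equation}
We call $\ti$ a \emph{$\cD$-retract} if they can be chosen with
$\one_{\ti}\cong\bigoplus_s\rF_s\rG_s$. A statement containing ``(weak)'', ``(weakly)'' or
``(w)'' is to be read twice, once with all such insertions and once with none.

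Directly from the definition, both notions are unchanged on passing to $\cB^{\op}$, and
both are preserved and reflected by biequivalences. They are also transitive: if all
objects of $\cD$ are (weak) $\cD'$-retracts, then so are all (weak) $\cD$-retracts.

\begin{lemma}\label{lemkey}
Let $\ti\in\cB$ be a weak $\cD$-retract and let $\bM,\bN:\cB\to\fA$ be homomorphisms.
\begin{enumerate}[$($a$)$]
\item\label{lemkey.1} If $\bM(\tj)$ is finitary for all $\tj\in\cD$, then $\bM(\ti)$ is
finitary.
\item\label{lemkey.2} If $\Theta:\bM\to\bN$ is a strong transformation and $\Theta_{\tj}$ is
an equivalence for all $\tj\in\cD$, then $\Theta_{\ti}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqretract}, there are $2$-morphisms $\iota_s:\one_{\ti}\to\rF_s\rG_s$ and
$\pi_s:\rF_s\rG_s\to\one_{\ti}$ with $\sum_s\pi_s\iota_s=\mathrm{id}$. We write $\rF X$ for
$\bM(\rF)(X)$ and suppress the coherence isomorphisms of $\bM$, and likewise for $\bN$.
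For objects $X,Y$ of $\bM(\ti)$, or of $\bN(\ti)$, define linear maps
\begin{gather*}
\Hom(X,Y)\overset{u}{\longrightarrow}\bigoplus_s\Hom(\rG_sX,\rG_sY)
\overset{v}{\longrightarrow}\Hom(X,Y),\\
u(f)=(\rG_sf)_s,\qquad
v\big((g_s)_s\big)=\sum_s(\pi_s)_Y\circ\rF_sg_s\circ(\iota_s)_X.
\end{gather*}
Naturality of the $\iota_s$ gives $vu=\mathrm{id}$.

In case \eqref{lemkey.1}, injectivity of $u$ shows that $\bM(\ti)$ has finite dimensional
morphism spaces, so it is Krull--Schmidt. Since $X\mid\bigoplus_s\rF_s\rG_sX$, an
indecomposable $X$ is a summand of $\rF_sZ$ for some $s$ and some indecomposable
$Z\in\bM(\tj_s)$. This leaves finitely many possibilities for $X$.

In case \eqref{lemkey.2}, let $\theta_{\rF}:\rF\Theta\to\Theta\rF$ be the structure
isomorphisms of $\Theta$. Consider the diagram
\begin{displaymath}
\xymatrix@C=16pt{
\Hom(X,Y)\ar[r]^-{u}\ar[d]_{\Theta_{\ti}}&
\bigoplus_s\Hom(\rG_sX,\rG_sY)\ar[r]^-{v}\ar[d]^{w}&
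\Hom(X,Y)\ar[d]^{\Theta_{\ti}}\\
\Hom(\Theta X,\Theta Y)\ar[r]^-{u}&
\bigoplus_s\Hom(\rG_s\Theta X,\rG_s\Theta Y)\ar[r]^-{v}&
\Hom(\Theta X,\Theta Y)
}
\end{displaymath}
where $w$ sends $g_s$ to
$(\theta_{\rG_s})_Y^{-1}\circ\Theta_{\tj_s}(g_s)\circ(\theta_{\rG_s})_X$. The left square
commutes by naturality of $\theta_{\rG_s}$. The right square commutes by naturality of
$\theta_{\rF_s}$ and the compatibility of $\theta$ with composition, with identities and
with the $2$-morphisms $\iota_s$ and $\pi_s$. The map $w$ is bijective by assumption, so
$vw^{-1}u$ is inverse to the outer vertical map. Hence $\Theta_{\ti}$ is fully faithful.

Given $Y\in\bN(\ti)$, choose $X_s\in\bM(\tj_s)$ with $\Theta_{\tj_s}X_s\cong\rG_sY$. Then $Y$
is a summand of $\bigoplus_s\rF_s\rG_sY\cong\Theta_{\ti}(\bigoplus_s\rF_sX_s)$. As
$\Theta_{\ti}$ is fully faithful and idempotents split in $\bM(\ti)$, the object $Y$ lies in
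the essential image of $\Theta_{\ti}$.
\end{proof}

\subsection{Restriction}\label{s3.2}

\begin{proposition}\label{propres}
Let $\cB$ be a small linear $2$-category all of whose objects are weak $\cD$-retracts.
Then the restriction $\Res:\cB\afmod\to\cD\afmod$ is a biequivalence.
\end{proposition}

\begin{proof}
For $\bN\in\cD\afmod$, define a $2$-representation of $\cB$ by
\begin{displaymath}
\Coind(\bN)(\ti)=\Hom_{\cD}(\Res\,\mathbb{P}_{\ti},\bN).
\end{displaymath}
For $\tj\in\cD$, the restriction $\Res\,\mathbb{P}_{\tj}$ is a principal $2$-representation of
$\cD$, because $\cD$ is full. Hence
$\Res\circ\Coind=\mathbf{Y}_{\cD}\simeq\mathrm{Id}$ by (S2). In particular, $\Coind(\bN)$ is
finitary by Lemma~\ref{lemkey}\eqref{lemkey.1}.

For $\bM\in\cB\afmod$, restriction of strong transformations and modifications gives functors
\begin{displaymath}
\Theta_{\bM,\ti}:\Hom_{\cB}(\mathbb{P}_{\ti},\bM)\to
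\Hom_{\cD}(\Res\,\mathbb{P}_{\ti},\Res\,\bM),
\end{displaymath}
strictly natural in $\ti$ and $\bM$. If $\ti\in\cD$, then evaluation at $\one_{\ti}$ is an
equivalence from each side to $\bM(\ti)$, and $\Theta_{\bM,\ti}$ commutes with these
evaluations. So $\Theta_{\bM,\ti}$ is an equivalence for $\ti\in\cD$, and therefore for all
$\ti$ by Lemma~\ref{lemkey}\eqref{lemkey.2}. Now (S1) and (S2) give
$\Coind\circ\Res\simeq\mathbf{Y}_{\cB}\simeq\mathrm{Id}$.
\end{proof}

\section{Projective $2$-representations}\label{s4}

\subsection{Two classes of projectives}\label{s4.1}

Let $\cC$ be a finitary $2$-category. We denote by $\cC\proj$ the full $2$-subcategory of
$\cC\afmod$ formed by the $\cP_{\cC}$-retracts, and by $\cC\wproj$ the one formed by the weak
$\cP_{\cC}$-retracts.

Finite direct sums in $\cC\afmod$ are computed objectwise, and a morphism into or out of such
a sum is a tuple of morphisms. So $\cC\proj$ consists of the retracts of finite direct sums of
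principal $2$-representations. This is the description of projectives given in
\cite[Proposition~5]{MM} and used in the rest of that paper.

\subsection{Lifting properties}\label{s4.2}

Let $\Lambda:\bM\to\bN$ be a morphism in $\cC\afmod$. We call $\Lambda$ \emph{surjective} if
each object of each $\bN(\ti)$ is isomorphic to some $\Lambda_{\ti}(X)$, and \emph{weakly
surjective} if each is a summand of some $\Lambda_{\ti}(X)$. We say that $\bQ\in\cC\afmod$
\emph{lifts through} $\Lambda$ if for every $\Xi:\bQ\to\bN$ there is $\Xi':\bQ\to\bM$ with
$\Xi\cong\Lambda\Xi'$. It \emph{weakly lifts through} $\Lambda$ if the same holds with
$\Xi\mid\Lambda\Xi'$.

\begin{lemma}\label{lemlift}
\begin{enumerate}[$($a$)$]
\item\label{lemlift.1} A morphism is (weakly) surjective if and only if every object of
$\cC\pproj$ (weakly) lifts through it.
\item\label{lemlift.2} An object $\bQ\in\cC\afmod$ lies in $\cC\pproj$ if and only if it
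(weakly) lifts through every (weakly) surjective morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the weak case. For the other one, replace $\mid$ by $\cong$.

By (S2), $\Lambda$ is weakly surjective exactly when all $\mathbb{P}_{\ti}$ weakly lift through
it. This lifting property passes to weak retracts: if $\one_{\bQ}\mid\bigoplus_s\Phi_s\Psi_s$
and $\Xi\Phi_s\mid\Lambda\Xi'_s$ for all $s$, then
$\Xi\mid\Lambda\big(\bigoplus_s\Xi'_s\Psi_s\big)$. This proves \eqref{lemlift.1} and the
``only if'' part of \eqref{lemlift.2}.

For the converse, let $X_s\in\bQ(\ti_s)$ represent the finitely many isomorphism classes of
indecomposable objects in the values of $\bQ$. By (S2), there are
$\Phi_s:\mathbb{P}_{\ti_s}\to\bQ$ with $\Phi_s(\one_{\ti_s})\cong X_s$. The morphism
\begin{equation}\label{eqcover}
\Phi=(\Phi_s)_s:\ \mathbb{P}=\bigoplus_s\mathbb{P}_{\ti_s}\longrightarrow\bQ
\end{equation}
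is surjective. Weakly lifting $\one_{\bQ}$ through it gives $\Psi=(\Psi_s)_s$ with
$\one_{\bQ}\mid\Phi\Psi\cong\bigoplus_s\Phi_s\Psi_s$.
\end{proof}

The next lemma describes weak surjectivity in terms of the $2$-category $\cC\afmod$ alone.
This is the only point at which the weak case needs a separate argument.

\begin{lemma}\label{lemcoker}
A morphism $\Lambda:\bM\to\bN$ is weakly surjective if and only if every $\Xi:\bN\to\bL$ in
$\cC\afmod$ with $\Xi\Lambda\cong0$ is itself zero.
\end{lemma}

\begin{proof}
A functor which annihilates an object annihilates its summands, which proves the ``only if''
part. For the converse, let $\bL(\ti)$ be the quotient of $\bN(\ti)$ by the ideal of morphisms
factoring through an object of the form $\Lambda_{\ti}(X)$. These ideals are stable under
$\cC$, since $\rF\Lambda X\cong\Lambda\rF X$. Thus $\bL$ inherits the action of $\cC$.
Idempotents lift along surjections of finite dimensional algebras, so each $\bL(\ti)$ has
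split idempotents and is finitary. The projection $\Xi:\bN\to\bL$ satisfies
$\Xi\Lambda\cong0$ and is therefore zero. This says that the identity of every
$Y\in\bN(\ti)$ factors through some $\Lambda_{\ti}(X)$, that is, $Y\mid\Lambda_{\ti}(X)$.
\end{proof}

\subsection{Projectivity via colimits}\label{s4.3}

This subsection serves only for the comparison with \cite{MM}, where $\bQ$ is initially
defined to be projective if $\Hom_{\cC}(\bQ,{}_-)$ preserves small colimits. To make this
condition invariant under biequivalence, we take colimits in the bicategorical sense, possibly
weighted. Call such a colimit in $\cC\amod$ \emph{pointwise} if all evaluations
$\cC\amod\to\fA$ preserve it (compare \cite[Section~3]{St}). By (S2), these are exactly the
colimits preserved by all $\Hom_{\cC}(\mathbb{P}_{\ti},{}_-)$.

\begin{proposition}\label{propcolim}
An object $\bQ\in\cC\afmod$ lies in $\cC\wproj$ if and only if
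$\Hom_{\cC}(\bQ,{}_-):\cC\amod\to\fA$ preserves all small pointwise colimits. The same holds
if one considers only those colimit diagrams which lie in $\cC\afmod$.
\end{proposition}

\begin{proof}
Fix a pointwise colimit $\bL$ of a diagram $\mathbf{D}$, and fix $\mathcal{Z}\in\fA$. For
$\bP\in\cC\afmod$, let $\bM(\bP)$ be the category of $\Bbbk$-linear functors
$\Hom_{\cC}(\bP,\bL)\to\mathcal{Z}$, and let $\bN(\bP)$ be the category of cocones from
$\Hom_{\cC}(\bP,\mathbf{D})$ to $\mathcal{Z}$. These are $2$-functors $\cC\afmod\to\fA$, and
the colimit cocone induces a strict transformation $\Theta:\bM\to\bN$. By definition,
$\Hom_{\cC}(\bP,{}_-)$ preserves the colimit if $\Theta_{\bP}$ is an equivalence for every
$\mathcal{Z}$. This holds for principal $\bP$, and hence for all $\bP\in\cC\wproj$ by
Lemma~\ref{lemkey}\eqref{lemkey.2}.

Conversely, take $\Phi$ as in \eqref{eqcover}. A cocone on
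$0\leftarrow\mathbb{P}\to\bQ$ amounts to a morphism out of $\bQ$ which annihilates $\Phi$.
As $\Phi$ is surjective, this diagram has the pointwise colimit $0$. If
$\Hom_{\cC}(\bQ,{}_-)$ preserves it, then every $1$-morphism of $\fA$ out of $\End_{\cC}(\bQ)$
which annihilates all objects $\Phi\Psi$, for $\Psi:\bQ\to\mathbb{P}$, is zero. Take the
quotient of $\End_{\cC}(\bQ)$ by the morphisms factoring through such objects, and apply this
to the canonical functor into its idempotent completion. We obtain
$\one_{\bQ}\mid\Phi\Psi$ for some $\Psi$.
\end{proof}

\section{$2$-Morita theory}\label{s5}

\subsection{$2$-progenerators}\label{s5.1}

A \emph{(weak) $2$-progenerator} for $\cC$ is a full $2$-subcategory $\cP$ of $\cC\pproj$ such
that every object of $\cC\pproj$ is a (weak) $\cP$-retract. Without the word ``weak'', this is
the definition in \cite[Subsection~5.1]{MM}. The direct summands allowed there make no
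difference, since they are retracts. What \cite{MM} calls the endomorphism $2$-category of
$\cP$ is $\cP$ itself, regarded as a $2$-category.

\subsection{The main results}\label{s5.2}

\begin{theorem}[Corrected Morita theorem]\label{thmweak}
For finitary $2$-categories $\cA$ and $\cC$, each of these conditions implies the other two.
\begin{enumerate}[$($a$)$]
\item Some weak $2$-progenerator for $\cC$ is biequivalent to $\cA^{\op}$.
\item There is a biequivalence between $\cA\wproj$ and $\cC\wproj$.
\item There is a biequivalence between $\cA\afmod$ and $\cC\afmod$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Morita theorem for retracts]\label{thmretract}
For finitary $2$-categories $\cA$ and $\cC$, each of these conditions implies the other two.
\begin{enumerate}[$($a$)$]
\item Some $2$-progenerator for $\cC$ is biequivalent to $\cA^{\op}$.
\item There is a biequivalence between $\cA\proj$ and $\cC\proj$.
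\item There is a biequivalence between $\cA\afmod$ and $\cC\afmod$ which preserves and
reflects surjectivity of morphisms.
\end{enumerate}
\end{theorem}

We prove the two theorems together.

\subsection{The implications (c)$\Rightarrow$(b)$\Rightarrow$(a)}\label{s5.3}

The biequivalence in (c) preserves and reflects (weak) surjectivity. In
Theorem~\ref{thmweak} this follows from Lemma~\ref{lemcoker}, and in
Theorem~\ref{thmretract} it is assumed. By Lemma~\ref{lemlift}\eqref{lemlift.2}, it therefore
restricts to a biequivalence between $\cA\pproj$ and $\cC\pproj$.

Given a biequivalence $\cA\pproj\to\cC\pproj$, let $\cP$ be the full $2$-subcategory on the
images of the principal $2$-representations. Biequivalences preserve (weak) retracts, so $\cP$
is a (weak) $2$-progenerator. By (S2), $\cP\simeq\cP_{\cA}\simeq\cA^{\op}$.

\subsection{The implication (a)$\Rightarrow$(c)}\label{s5.4}

Let $\cP$ be as in (a). We may keep just one object of $\cP$ from each equivalence class. Let
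$\cB$ be the opposite of the full $2$-subcategory of $\cC\afmod$ on the objects of $\cP$ and
$\cP_{\cC}$. Every object of $\cB$ is both a weak $\cP_{\cC}^{\op}$-retract and a weak
$\cP^{\op}$-retract. Proposition~\ref{propres}, (S2) and (S3) give biequivalences
\begin{displaymath}
\cC\afmod\simeq\cP_{\cC}^{\op}\afmod\xleftarrow{\ \Res\ }\cB\afmod
\xrightarrow{\ \Res\ }\cP^{\op}\afmod\simeq\cA\afmod.
\end{displaymath}
This completes the proof of Theorem~\ref{thmweak}.

For Theorem~\ref{thmretract}, denote the resulting biequivalence $\cC\afmod\to\cA\afmod$ by
$\mathbf{H}$. For $\bQ\in\cP$, consider $\cB(\bQ,{}_-)=\Hom_{\cC}({}_-,\bQ)$. On the left, it
restricts to $\mathbf{Y}_{\cC}(\bQ)\simeq\bQ$, so it is finitary by
Lemma~\ref{lemkey}\eqref{lemkey.1}. On the right, it restricts to the principal
$2$-representation of $\cP^{\op}$ at $\bQ$. Thus, up to equivalence, $\mathbf{H}$ takes the
objects of $\cP$ onto those of $\cP_{\cA}$. By transitivity, $\cC\proj$ consists precisely of
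the $\cP$-retracts in $\cC\afmod$, so $\mathbf{H}$ identifies it with $\cA\proj$. By
Lemma~\ref{lemlift}\eqref{lemlift.1}, $\mathbf{H}$ preserves and reflects surjectivity.
\hfill$\square$

\subsection{Comparison with the original statement}\label{s5.5}

The two descriptions of projectives in \cite{MM} lead to two readings of
\cite[Theorem~16]{MM}. Our results decide every implication in both. Here (a), (b) and (c)
denote the three conditions of that theorem, with its original definition of a
$2$-progenerator.
\begin{itemize}
\item Suppose that the projectives are the objects of $\cC\proj$. Then
(a)$\Leftrightarrow$(b)$\Rightarrow$(c) by Theorem~\ref{thmretract}. By
Proposition~\ref{propexample} below, (c) implies neither (a) nor (b).
\item Suppose that projectives are defined by colimits, as in Subsection~\ref{s4.3}, so that
they are the objects of $\cC\wproj$. Then (a)$\Rightarrow$(b)$\Leftrightarrow$(c) by
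Theorem~\ref{thmweak}. By Proposition~\ref{propexample}, neither (b) nor (c) implies (a).
\end{itemize}
In the second reading, Theorem~\ref{thmweak} differs from the original in a single place: in
the definition of a $2$-progenerator, $\Phi\Psi\cong\one$ is replaced by $\one\mid\Phi\Psi$.

\section{A counterexample}\label{s6}

\subsection{Projective functors for the dual numbers}\label{s6.1}

Put $D=\Bbbk[x]/(x^2)$. Let $\cC$ have two objects $\mathtt{1}$ and $\mathtt{2}$, identified
with small categories equivalent to $D\proj$ and $\Bbbk\proj$. Its $1$-morphisms are the
functors isomorphic to finite direct sums of the following indecomposable ones:
\begin{displaymath}
\one_{\mathtt{1}},\quad\one_{\mathtt{2}},\quad
\rF={}_{\Bbbk}D\otimes_D{}_-:\mathtt{1}\to\mathtt{2},\quad
\rG={}_DD\otimes_{\Bbbk}{}_-:\mathtt{2}\to\mathtt{1},\quad \rG\rF.
\end{displaymath}
Its $2$-morphisms are all natural transformations. Since
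$\rF\rG\cong\one_{\mathtt{2}}\oplus\one_{\mathtt{2}}$, this defines a finitary $2$-category.
Let $\cA$ be its full $2$-subcategory on $\mathtt{1}$. In the notation of
\cite[Subsection~6.3]{MM}, we have $\cC=\cC_{D\oplus\Bbbk}$ and $\cA=\cC_D$.

\begin{proposition}\label{propexample}
There is a biequivalence between $\cC\afmod$ and $\cA\afmod$. However,
$\mathbb{P}_{\mathtt{2}}$ is not a $\cP$-retract for any full $2$-subcategory $\cP$ of
$\cC\afmod$ which is biequivalent to $\cA^{\op}$.
\end{proposition}

\begin{proof}
We have $\one_{\mathtt{2}}\mid\rF\rG$, so the first claim follows from
Proposition~\ref{propres}.

Suppose that $\mathbb{P}_{\mathtt{2}}$ is a $\cP$-retract for such a $\cP$. All objects of
$\cP$ are equivalent to a single object $\bQ$. The identity of $\mathbb{P}_{\mathtt{2}}$ is
indecomposable, so there are $\Psi:\mathbb{P}_{\mathtt{2}}\to\bQ$ and
$\Phi:\bQ\to\mathbb{P}_{\mathtt{2}}$ with $\Phi\Psi\cong\one$. Then $\Psi\Phi$ is non-zero and
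isomorphic to its square. Under $\cP\simeq\cA^{\op}$, it corresponds to a bimodule
$D^{\oplus a}\oplus(D\otimes_{\Bbbk}D)^{\oplus b}$, which is free of rank $r=a+2b>0$ as a right
$D$-module. Ranks multiply under $\otimes_D$, so $r^2=r$. Hence $a=1$ and $b=0$, that is,
$\Psi\Phi\cong\one_{\bQ}$.

It follows that $\bQ\simeq\mathbb{P}_{\mathtt{2}}$. This is impossible, because
$\End_{\cC}(\bQ)\simeq\cA(\mathtt{1},\mathtt{1})$ has two isomorphism classes of indecomposable
objects, whereas $\End_{\cC}(\mathbb{P}_{\mathtt{2}})\simeq\cC(\mathtt{2},\mathtt{2})$ has one.
\end{proof}

So the third condition of \cite[Theorem~16]{MM} holds for $\cA$ and $\cC$ and the first fails.
This conclusion does not depend on how projectivity is defined, provided that principal
$2$-representations are projective.

\subsection{The gap in the original argument}\label{s6.2}

In this example, $\Res\,\mathbb{P}_{\mathtt{1}}$ is the principal $2$-representation of $\cA$.
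By Proposition~\ref{propexample}, $\Res\,\mathbb{P}_{\mathtt{2}}$ lies in $\cA\wproj$ but not
in $\cA\proj$. Thus a biequivalence need not preserve retracts of direct sums of principal
$2$-representations. This invariance is used in \cite[Subsection~5.4]{MM} and rests on
\cite[Proposition~5]{MM}. The proof of the latter takes an object of a colimit of categories
to come from one term of the diagram. For colimits in $\fA$, this is true only up to direct
sums and direct summands.

\begin{thebibliography}{999999}
\bibitem[BD]{BD} F.~Borceux, D.~Dejean; Cauchy completion in category theory. Cahiers
Topologie G{\'e}om. Diff{\'e}rentielle Cat{\'e}g. {\bf 27} (1986), no. 2, 133--146.
\bibitem[DR]{DR} C.~Douglas, D.~Reutter; Fusion $2$-categories and a state-sum invariant for
$4$-manifolds. Preprint arXiv:1812.11933.
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik; Tensor categories.
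Mathematical Surveys and Monographs {\bf 205}, Amer. Math. Soc., Providence, RI, 2015.
\bibitem[GJF]{GJF} D.~Gaiotto, T.~Johnson-Freyd; Condensations in higher categories.
Preprint arXiv:1905.09566.
\bibitem[JY]{JY} N.~Johnson, D.~Yau; $2$-dimensional categories. Oxford University Press,
Oxford, 2021.
\bibitem[Ka]{Ka} T.~Kammermeier; Bicategorical idempotent completion. Preprint
arXiv:2609.13788.
\bibitem[KS]{KS} G.~M.~Kelly, V.~Schmitt; Notes on enriched categories with colimits of some
class. Preprint arXiv:math/0509102.
\bibitem[MMMT]{MMMT} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer; Simple transitive
$2$-representations via (co)algebra $1$-morphisms. Preprint arXiv:1612.06325.
\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz; Morita theory for finitary $2$-categories.
Quantum Topol. {\bf 7} (2016), no. 1, 1--28; arXiv:1304.4698.
\bibitem[Mo]{Mo} K.~Morita; Duality for modules and its applications to the theory of rings
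with minimum condition. Sci. Rep. Tokyo Kyoiku Daigaku Sect. A {\bf 6} (1958), 83--142.
\bibitem[Mu]{Mu} M.~M{\"u}ger; From subfactors to categories and topology I. J. Pure Appl.
Algebra {\bf 180} (2003), 81--157.
\bibitem[St]{St} M.~Stroi{\'n}ski; Weighted colimits of $2$-representations and star algebras.
Preprint arXiv:2106.14452.
\end{thebibliography}

\end{document}
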